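\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wide Band Phase Retrieval: a Short Proof]{A Short Proof of the Phase Retrieval Theorem for Wide Band Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phase retrieval, Hardy spaces, odd measures}
\subjclass[2020]{30H10, 42B10, 94A12}

\begin{abstract}
Jaming, Kellay and Perez described all pairs of functions that have the same modulus on $\R$ and whose Fourier transforms lie in $L^2(\R,e^{2c|\xi|}\dd\xi)$. We give a shorter proof of their theorem. Once the zeros are flipped, the rest of the quotient of the two functions is governed by a single real measure, and one power series shows that the moduli agree exactly when this measure is odd. The conditions on the singular and on the outer factors follow together, in both directions. The proof uses neither the uniqueness of the inner-outer factorization nor a passage to the boundary.
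\end{abstract}
\maketitle

\section{Introduction}

In a phase retrieval problem one knows the modulus of a function, together with a class to which the function belongs, and one looks for all members of the class with that modulus. Such questions come from optics, crystallography and scattering, where only intensities are measured. Surveys are given by Klibanov {\it et al.} \cite{KST} and by Grohs {\it et al.} \cite{GKR}.

For band-limited functions the answer is due to Akutowicz \cite{Ak1,Ak2} and Walther \cite{Wa}. If $|f|=|g|$ on $\R$, then analytic continuation gives
\begin{equation}\label{eq:star}
f(z)\overline{f(\bar z)}=g(z)\overline{g(\bar z)},
\end{equation}
so the zeros of $g$ come from those of $f$ by conjugating some of them. This is {\em zero-flipping}, and Hadamard's theorem then yields $g$. McDonald \cite{Mc} treated entire functions of finite order in the same way; see also \cite{We}.

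A {\em wide band} signal is a function $f\in L^2(\R)$ with $\widehat f\in L^2(\R,e^{2c|\xi|}\dd\xi)$ for a given $c>0$. In general it extends only to a strip, where it has a Blaschke factor, a singular inner factor and an outer factor. Jaming, Kellay and Perez \cite[Theorem 3.6 and Corollary 3.9]{JKP} proved that two such signals have the same modulus exactly when they differ by a unimodular constant, a flip of zeros, an odd perturbation of the singular measure, and an outer multiplier $u$ with $u(z)\overline{u(\bar z)}=1$.

Their proof first moves to the disc by a theorem of Bakan and Kaijser \cite{BK}. It computes the three factors of the reflected functions, and then those of the two sides of \eqref{eq:star}. Uniqueness of the factorization splits \eqref{eq:star} into three identities. Fatou's theorem turns the third one into a relation between boundary values, from which the multiplier is rebuilt, and the results are carried back to the strip. We know of no other proof. The later papers of Perez \cite{Pe} and of Chalendar and Partington \cite{CP} simplify a different result of \cite{JKP}, namely uniqueness from the modulus on two segments.

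We prove the same theorem (Theorem \ref{thm:main} and Corollary \ref{cor:all}) without factoring either side of \eqref{eq:star}, which serves only to count zeros. The rest of the argument takes place on the real line. There, flipping zeros does not change the modulus of a Blaschke product, so $\log|f/g|$ is the Poisson integral of one real measure $\lambda$, restricted to a diameter of the disc. Its Taylor coefficients are, up to constant factors, the cosine coefficients of $\lambda$. Hence $|f|=|g|$ means that $\lambda$ is odd, and the singular and absolutely continuous parts of this one statement are the two remaining conditions. These steps are equivalences, so the converse needs no separate proof. From the theory of Hardy spaces on the disc, Theorem \ref{thm:main} takes only the existence of the factorization, which is needed to state it. We also replace the appeal to \cite{BK} by one identity between reproducing kernels.

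The setting and the conformal map are those of \cite{JKP}, and the count of zeros is that of Akutowicz and Walther. Writing the singular and outer factors with a single measure is the classical representation of Nevanlinna. Lemma \ref{lem:odd} is the textbook computation that recovers a measure from its Poisson integral, carried out on a diameter. Closest to it, Perez \cite{Pe} compares Taylor coefficients of logarithms along segments, and Fourier coefficients of symmetrized measures occur in \cite[Lemma 4.5]{JKP}, both times for the two-segment problem. Our contribution is the observation that this computation and the count of zeros already give the whole solution set.

Section 2 fixes the notation and defines the factorization on the strip. Section 3 contains the proof and its consequences for wide band signals.

\section{Preliminaries}

\subsection{Notation}

We write $\D$ for the unit disc, $\T$ for the unit circle, $m$ for normalized Lebesgue measure on $\T$, and $\St=\{z\in\CC:|\operatorname{Im}z|<1\}$. We put $C(z)=\bar z$, $f^*(z)=\overline{f(\bar z)}$ and $\widehat f(\xi)=\int_\R f(x)e^{-ix\xi}\dd x$. For $f,g$ holomorphic on $\St$, the identity theorem gives
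\begin{equation}\label{eq:id}
|f|=|g|\ \text{ on }\R\quad\Longleftrightarrow\quad ff^*=gg^*\ \text{ on }\St .
\end{equation}
The order of vanishing of $f$ at $z$ is $n_f(z)$, and $Z(f)$ is the multiset of zeros. Inclusions, unions and differences of multisets compare, add and subtract multiplicities.

All measures on $\T$ are finite real Borel measures. The reflection of $\lambda$ is the measure $C_*\lambda(X)=\lambda(C(X))$, and $\lambda$ is {\em odd} if $\lambda+C_*\lambda=0$.

\subsection{Hardy Spaces on the Disc}

The space $H^2(\D)$ consists of the power series with square summable coefficients. Its reproducing kernel is $1/(1-w\overline{w'})$. Let $b_0(w)=w$, and let $b_\alpha(w)=\frac{|\alpha|}{\alpha}\frac{\alpha-w}{1-\bar\alpha w}$ for $0<|\alpha|<1$.

The classical factorization theorem \cite[Theorem 2.8]{Du} says that each nonzero $F\in H^2(\D)$ can be written as
\begin{equation}\label{eq:disc}
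F(w)=e^{i\gamma}\Big(\prod_{\alpha\in Z}b_\alpha(w)\Big)
\exp\Big(\int_\T\frac{w+\zeta}{w-\zeta}\dd\mu(\zeta)\Big)
\exp\Big(\int_\T\frac{w+\zeta}{w-\zeta}\,k(\zeta)\dd m(\zeta)\Big),
\end{equation}
where $\gamma\in\R$, $\sum_{\alpha\in Z}(1-|\alpha|)<\infty$, the measure $\mu$ is positive and singular, and $k\in L^1(\T)$ is real with $e^{-k}\in L^2(\T)$. Here $Z=Z(F)$ and $k=-\log|F|$ on $\T$. Conversely, every product \eqref{eq:disc} with such data lies in $H^2(\D)$.

An {\em outer function} is a unimodular constant times the last factor of \eqref{eq:disc}, for an arbitrary real $k\in L^1(\T)$. Outer functions form a group. Splitting $k$ into its positive and negative parts shows that they belong to the Smirnov class $\mathcal N^+$ of quotients of a bounded holomorphic function by a bounded outer function.

\subsection{Hardy Spaces on the Strip}

Let $H^2_\tau(\St)$ be the space of holomorphic functions $f$ on $\St$ with $\sup_{|y|<1}\int_\R|f(x+iy)|^2\dd x<\infty$. By the Paley--Wiener theorem \cite[Chapter VI, Section 7.1]{Ka}, these are exactly the functions
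\begin{equation}\label{eq:PW}
f(z)=\frac1{2\pi}\int_\R\widehat f(\xi)e^{iz\xi}\dd\xi,\qquad \widehat f\in L^2(\R,e^{2|\xi|}\dd\xi).
\end{equation}
As in \cite{JKP}, set
$$
\phi(z)=\tanh\frac{\pi z}{4},\qquad W^{1/2}(z)=2\cosh\frac{\pi z}{4}.
$$
The map $\phi:\St\to\D$ is a conformal bijection that commutes with $C$ and sends $\R$ onto $(-1,1)$. The next lemma is known (see \cite[Theorem 2.2]{BK}), as is the kernel by which we prove it.

\begin{lemma}\label{lem:transfer}
The map $F\mapsto W^{-1/2}\,(F\circ\phi)$ is a bijection from $H^2(\D)$ onto $H^2_\tau(\St)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PW}, $H^2_\tau(\St)$ is a Hilbert space for $\|f\|^2=\frac1{2\pi}\int_\R|\widehat f(\xi)|^2\cosh(2\xi)\dd\xi$, with reproducing kernel
$$
\frac1{2\pi}\int_\R\frac{e^{i(z-\bar s)\xi}}{\cosh 2\xi}\dd\xi
=\frac1{4\cosh\frac\pi4(z-\bar s)}
=\frac{W^{-1/2}(z)\,\overline{W^{-1/2}(s)}}{1-\phi(z)\overline{\phi(s)}},\qquad z,s\in\St .
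$$
We used the Fourier transform of $1/\cosh$ and the addition formula for $\cosh$. The right side is the kernel of the image of $H^2(\D)$ under our injective map, with the transported norm. Two Hilbert spaces of functions with the same reproducing kernel coincide \cite{Ar}.
\end{proof}

For a multiset $\Lambda$ in $\St$ with $\sum_{\beta\in\Lambda}(1-|\phi(\beta)|)<\infty$ and a measure $\lambda$ on $\T$, define
$$
B_\Lambda(z)=\prod_{\beta\in\Lambda}b_{\phi(\beta)}(\phi(z)),\qquad
E_\lambda(z)=\exp\Big(\int_\T\frac{\phi(z)+\zeta}{\phi(z)-\zeta}\dd\lambda(\zeta)\Big),\qquad z\in\St .
$$
Clearly $E_{\lambda+\lambda'}=E_\lambda E_{\lambda'}$. Also $B_\Lambda^*=B_{\overline\Lambda}$, because $b_\alpha^*=b_{\bar\alpha}$.

By Lemma \ref{lem:transfer} and \eqref{eq:disc}, each nonzero $f\in H^2_\tau(\St)$ has an {\em inner-outer factorization}
\begin{equation}\label{eq:strip}
f=e^{i\gamma_f}W^{-1/2}B_fS_fO_f,\qquad B_f=B_{Z(f)},\quad S_f=E_{\mu_f},\quad O_f=E_{k_fm},
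\end{equation}
where $\gamma_f,\mu_f,k_f$ are the data of $F=(W^{1/2}f)\circ\phi^{-1}$. We identify $\T$ with $\partial\St\cup\{\pm\infty\}$ by means of $\phi$. This respects conjugation and null sets, so $\mu_f$ may equally be read as a singular measure on the boundary of the strip.

Finally, let $\mathcal N^+_\tau(\St)=\{W^{-1/2}(F\circ\phi):F\in\mathcal N^+\}$, and call such a function outer when $F$ is outer. Since $W^{1/2}\circ\phi^{-1}(w)=2(1-w^2)^{-1/2}$ is outer, the outer functions of $\mathcal N^+_\tau(\St)$ are just the unimodular multiples of the functions $E_{km}$ with $k\in L^1(\T)$ real.

\section{Phase Retrieval in $H^2_\tau(\St)$}

\subsection{The Zero-Free Case}

\begin{lemma}\label{lem:odd}
Let $\lambda$ be a measure on $\T$. Then $|E_\lambda|=1$ on $\R$ if and only if $\lambda$ is odd.
\end{lemma}

\begin{proof}
As $x$ runs over $\R$, $r=\phi(x)$ runs over $(-1,1)$. Taking real parts in the expansion $\frac{\zeta+r}{\zeta-r}=1+2\sum_{n\ge1}r^n\zeta^{-n}$, which converges uniformly in $\zeta\in\T$, we get
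$$
-\log|E_\lambda(x)|=\frac{c_0}2+\sum_{n\ge1}c_nr^n,\qquad c_n=\int_\T(\zeta^n+\zeta^{-n})\dd\lambda(\zeta).
$$
This vanishes identically if and only if every $c_n$ is zero. But $c_n$ is the Fourier coefficient of $\lambda+C_*\lambda$ at both $n$ and $-n$, and a measure is zero if and only if all its Fourier coefficients are.
\end{proof}

\subsection{The Phase Retrieval Problem on the Strip}

If one of $f,g$ is zero, the problem is trivial. Otherwise it is solved by the following theorem.

\begin{theorem}[Jaming--Kellay--Perez]\label{thm:main}
Let $f,g\in H^2_\tau(\St)$ be nonzero and factored as in \eqref{eq:strip}. Then $|f|=|g|$ on $\R$ if and only if the following three conditions hold:
\begin{enumerate}
\item $B_g$ is the Blaschke product of $A\cup\overline{Z(f)\setminus A}$ for some $A\subset Z(f)$;
\item $\mu_g=\mu_f+\sigma$, where $\sigma$ is an odd singular measure of the form $\sigma=\sigma_+-C_*\sigma_+$ with $0\le\sigma_+\le C_*\mu_f$;
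\item $O_g=uO_f$, where $u\in\mathcal N^+_\tau(\St)$ is outer and $u=1/u^*$ on $\St$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $|f|=|g|$ on $\R$. Counting zeros in \eqref{eq:id} shows that $d=n_g-n_f$ satisfies $d(\bar z)=-d(z)$. Let $A$ be the multiset with multiplicity $\min(n_f,n_g)$. The multiplicity of $z$ in $Z(g)\setminus A$ is $\max(d(z),0)=\max(-d(\bar z),0)$, which is that of $\bar z$ in $Z(f)\setminus A$. This proves (1).

We may therefore assume (1) in both directions. Then $|B_g|=|B_f|$ on $\R$, because $|b_{\bar\alpha}(r)|=|b_\alpha(r)|$ for $r\in(-1,1)$. With $\sigma=\mu_g-\mu_f$ and $\rho=(k_g-k_f)m$, it follows that
$$
|g|=|f|\,|E_{\sigma+\rho}|\qquad\text{on }\R .
$$
The zeros of $f$ are isolated, so by continuity and Lemma \ref{lem:odd},
\begin{equation}\label{eq:key}
|f|=|g|\text{ on }\R
\iff(\sigma+C_*\sigma)+(\rho+C_*\rho)=0
\iff\sigma\text{ and }\rho\text{ are odd}.
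\end{equation}
The last step holds because the first bracket is singular and the second is absolutely continuous.

It remains to recognize (2) and (3). If $\sigma$ is odd, then $C_*$ exchanges the two parts of its Jordan decomposition $\sigma=\sigma_+-\sigma_-$. Since $\sigma=\mu_g-\mu_f$ with $\mu_f,\mu_g\ge0$, we have $\sigma_-\le\mu_f$, that is, $\sigma_+\le C_*\mu_f$. So (2) says exactly that $\sigma$ is odd. The function $u=O_g/O_f=E_\rho$ is always an outer function of $\mathcal N^+_\tau(\St)$. So, by \eqref{eq:id} and Lemma \ref{lem:odd}, (3) says exactly that $\rho$ is odd.
\end{proof}

\begin{remark}
This is \cite[Theorem 3.6]{JKP}, with two conventions made explicit.

First, \cite{JKP} writes the masses of $\mu_f$ at $\pm\infty$ as separate constants $a_{\{\pm1\}}$, while we keep them in $\mu_f$. An odd measure has no mass at a fixed point of $C$, so (2) requires these constants to be the same for $f$ and $g$. This requirement is needed: the data of $W^{-1/2}$ and of $W^{-1/2}\exp(-e^{\pi z/2})$ differ only by a mass at $+\infty$, and their moduli on $\R$ are different.

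Second, (3) is phrased in \cite{JKP} by saying that $O_g$ is the outer part of $uO_f$. As $uO_f$ is outer, this changes at most a unimodular constant, which can be absorbed in $u$.
\end{remark}

The analogue of McDonald's factorization, \cite[Corollary 3.8]{JKP}, can be read off from \eqref{eq:key}.

\begin{corollary}
Two functions $f,g\in H^2_\tau(\St)$ have the same modulus on $\R$ if and only if $f=pq$ and $g=pq^*$ for some $p,q$ holomorphic on $\St$.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. For the converse we may assume $f,g\ne0$. With $A$ as above and the odd measure $\lambda=\sigma+\rho$, put
$$
q=e^{i(\gamma_f-\gamma_g)/2}B_{Z(f)\setminus A}\,E_{-\lambda/2}.
$$
Then $p=f/q$ is holomorphic. Lemma \ref{lem:odd} and \eqref{eq:id} give $E_{-\lambda/2}^*=E_{\lambda/2}$, hence $q^*/q=g/f$.
\end{proof}

\subsection{Back to Wide Band Signals}

We finish with the problem for an arbitrary $c>0$. Signals are identified with their holomorphic extensions, and we write $f_c(z)=f(cz)$. By \eqref{eq:PW}, $\widehat f\in L^2(\R,e^{2c|\xi|}\dd\xi)$ if and only if $f_c\in H^2_\tau(\St)$. The next statement contains \cite[Corollary 3.9]{JKP}, and also records which multipliers $u=E_{km}$ keep the solution in the class.

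\begin{corollary}\label{cor:all}
Let $f\in L^2(\R)$ be nonzero with $\widehat f\in L^2(\R,e^{2c|\xi|}\dd\xi)$. The functions $g\in L^2(\R)$ with $\widehat g\in L^2(\R,e^{2c|\xi|}\dd\xi)$ and $|g|=|f|$ on $\R$ are exactly those given by
\begin{equation}\label{eq:all}
g_c=e^{i\kappa}\,W^{-1/2}\,B_{A\cup\overline{Z(f_c)\setminus A}}\;E_{\mu_{f_c}+\sigma_+-C_*\sigma_+}\;E_{km}\,O_{f_c},
\end{equation}
where $\kappa\in\R$ and
\begin{enumerate}
\item $A\subset Z(f_c)$;
\item $\sigma_+$ is a measure with $0\le\sigma_+\le C_*\mu_{f_c}$;
\item $k\in L^1(\T)$ is real, $k(\bar\zeta)=-k(\zeta)$ almost everywhere, and $e^{-k-k_{f_c}}\in L^2(\T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every solution has this form, with $k=k_{g_c}-k_{f_c}$, by Theorem \ref{thm:main} and \eqref{eq:key}.

Conversely, take such data. Flipping zeros preserves the Blaschke condition, and (2) makes $\mu_{f_c}+\sigma_+-C_*\sigma_+$ positive and singular. By (3), the converse part of the factorization theorem and Lemma \ref{lem:transfer}, the function \eqref{eq:all} lies in $H^2_\tau(\St)$. On $\R$ its modulus is $|f_c|\,|E_\lambda|$ with the odd measure $\lambda=\sigma_+-C_*\sigma_++km$, and this equals $|f_c|$ by Lemma \ref{lem:odd}.
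\end{proof}

\end{document}
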